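\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dist}{\texttt{dist}}

\title{A Short Proof of the $n^{1/7}$ Lower Bound\\ for Linear-Size Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{additive spanner} of a graph is a subgraph that preserves distances up to an additive error.
We give a short, self-contained proof of two lower bounds of Bodwin and Hoppenworth [FOCS '22]:
\begin{itemize}
\item On some $n$-node graphs, every spanner with $Cn$ edges has error $+\Omega(n^{1/7}/C^{5})$. The original proof has $C^{80}$ in place of $C^5$.
\item Allowing constant additive error does not let spanners with $O(n)$ edges handle $\omega(\sqrt n)$ demand pairs.
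\end{itemize}
Our graphs are again obstacle products of unlayered graphs, but we analyze them differently.
We add up the displacements along an entire path and apply one linear function to each of the two resulting vector equations.
This replaces the move decomposition, the amortization, and the linear program of the original proof.
\end{abstract}

\section{Introduction}

Spanners compress a graph by discarding edges while roughly keeping its distances.
The sparsest setting of interest is a budget of $O(n)$ edges for an $n$-node graph.
With this budget, the best possible multiplicative error is $\Theta(\log n)$ \cite{ADDJS93}.
Additive error is less well understood.
All graphs in this paper are undirected and unweighted.

\begin{definition}[Additive Spanners \cite{LS91,CE06,CGK13}]
Let $P$ be a set of node pairs in a graph $G$.
A subgraph $H\subseteq G$ is a \emph{$+\beta$ pairwise spanner} of $(G,P)$ if $\dist_H(s,t)\le \dist_G(s,t)+\beta$ for every $(s,t)\in P$.
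When $P$ contains all pairs, $H$ is a \emph{$+\beta$ additive spanner} of $G$.
\end{definition}

Abboud and Bodwin \cite{AB17} showed that spanners of linear size can require polynomial additive error, with exponent $1/22$.
The exponent was raised to $1/11$ by Huang and Pettie \cite{HP18} and Lu \cite{Lu19}, to $2/21$ by Lu, Vassilevska Williams, Wein, and Xu \cite{LVWX22}, and to $1/7$ by Bodwin and Hoppenworth \cite{BH22}.
Bodwin, Hoppenworth, Vassilevska Williams, Wein, and Xu \cite{BHVWX24} then reached $3/17$, by building further on the construction of \cite{BH22}.
The best upper bound on the error that we know of is $O(n^{0.403})$, due to Tan and Zhang \cite{TZ23}.

\subsection{The Lower Bounds}

We reprove both main theorems of \cite{BH22}, using no outside results.

\begin{theorem}[First Main Result]\label{thm:main}
For every $C\ge1$ and every sufficiently large $n$, there is an $n$-node graph on which every spanner with at most $Cn$ edges has additive error $\Omega(n^{1/7}/C^5)$.
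The hidden constant is absolute.
\end{theorem}

The second theorem concerns pairwise spanners.
Coppersmith and Elkin \cite{CE06} showed that $O(n)$ edges suffice to preserve $O(\sqrt n)$ distances exactly.
Constant error does not extend this range.

\begin{theorem}[Second Main Result]\label{thm:pair}
Fix $C\ge 1$ and an integer $\beta\ge0$.
For every sufficiently large $n$, there are an $n$-node graph $G$ and a set $P$ of $\Theta_{\beta,C}(\sqrt n)$ pairs such that every $+\beta$ pairwise spanner of $(G,P)$ has more than $Cn$ edges.
Hence, for any $p=\omega(\sqrt n)$, $O(n)$ edges do not always suffice for a $+\beta$ spanner of $p$ pairs.
\end{theorem}

Our contribution is the proof, along with a better dependence on $C$.
We do not recover the exponent $3/17$ of \cite{BHVWX24}.

\section{Technical Overview and Comparison to Prior Work}

\subsection{The Obstacle Product}

The \emph{obstacle product} of \cite{AB17} starts from an outer graph, replaces each node by a copy of an inner graph, and stretches each outer edge into a path of length $z$.
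We call these paths \emph{connectors}.
The product is a union of \emph{canonical paths}, each alternating between $k$ connectors and $k$ \emph{segments} that cross inner graphs.

A sparse spanner must break half the segments of some canonical path.
A replacement path that uses the same connectors pays $+1$ for each broken segment.
A replacement path that uses other connectors needs at least one extra connector, so we expect it to pay $+z$.

\subsection{The Difficulty in Prior Work}

This last expectation is the hard part.
The exponent $1/7$ relies on unlayered inner graphs, which some paths can cross in fewer steps than the canonical segment takes.
Such savings, collected over $k$ copies, might outweigh one extra connector.

To prevent this, Bodwin and Hoppenworth \cite{BH22} group the outer directions into separated \emph{stripes} inside a narrow cone, and assign one inner direction to each stripe.
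They cut an arbitrary path into \emph{moves} of five kinds and bound each kind separately, using a potential function for amortization.
The main case requires estimating distances in the inner graph through a linear program.
Their outer directions come from refining a theorem on the convex hull of the lattice points in a disc \cite{BB91,BL98}.

\subsection{The Simplification}

Each node of an inner graph copy has an outer coordinate and an inner coordinate, both in $\mathbb Z^2$.
Every connector shifts these coordinates by an amount that depends only on its direction.
We can therefore add up the shifts along a whole path, ignoring the order of its steps and the places where it enters and leaves inner graphs.
This gives one vector equation for each coordinate.
Comparing the two shows that any path with $F$ forward connectors has length at least $kL+zF$, where $L$ is the length of a segment (Lemma~\ref{lem:length}).
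The canonical path has $F=k$, and any other sequence of connectors has $F\ge k+1$.

\begin{center}
\begin{tabular}{|lll|}
\hline
 & Proof in \cite{BH22} & This proof\\
\hline
Outer directions & Lattice points near a circle & The vectors $(x,x^2)$\\
Arbitrary paths & Five kinds of moves, amortized & Two vector equations\\
Inner distances & Linear program with three cases & One linear function\\
\hline
\end{tabular}
\end{center}

Several ingredients come from earlier work.
Grids of straight paths in convex directions are those of Coppersmith and Elkin \cite{CE06} (see also \cite{Hesse03}).
The unlayered product, the narrow cone, and the stripes are due to \cite{BH22}.
That paper also uses the shift property for forward moves within one stripe, and its potential is a linear function much like our $f_a$ below.
Parabolic directions, with convexity certified by a tangent linear function, appear in \cite{BHVWX24}, following Vassilevska Williams, Xu, and Xu \cite{VXX24}.
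What we add is the alignment inequality of Definition~\ref{def:aligned} and its use on whole paths in Lemma~\ref{lem:length}.

\section{Construction Framework}

We write $[m]=\{1,\dots,m\}$ and $\vec v_x=(x,x^2)$.

\subsection{The Base Grid}

A base grid has two positive integer parameters, a \emph{scale} $\rho$ and a \emph{length} $\ell$.
Its \emph{directions} are the integers $x$ with $\rho<x\le2\rho$.
Its start points and its nodes are, respectively,
\[
S=[\rho]\times[\ell\rho^2]\qquad\text{and}\qquad V=[3\ell\rho]\times[5\ell\rho^2].
\]
Thus $|S|=\ell\rho^3$ and $|V|=15\ell|S|$.
For each direction $x$, define the linear function
\[
f_x(p_1,p_2)=\frac{2xp_1-p_2}{x^2},\qquad\text{so that}\qquad f_x(\vec v_y)=1-\left(\frac{x-y}{x}\right)^2.
\]

\begin{lemma}[Properties of the Base Grid]\label{lem:base}
Let $x$ be a direction.
\begin{enumerate}
\item The points $p+h\vec v_x$, for $p\in S$ and $h\in\{0,\dots,\ell\}$, are distinct and lie in $V$.
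\item For every direction $y$ we have $0<f_x(\vec v_y)\le1$, with equality only if $y=x$.
\item Suppose that $\ell\vec v_x$ is a sum of terms $\pm\vec v_y$, where each $y$ is a direction.
Then at least $\ell$ terms have sign $+$.
If exactly $\ell$ do, then the sum consists of $\ell$ copies of $\vec v_x$ and nothing else.
\end{enumerate}
\end{lemma}
\begin{proof}~
\begin{enumerate}
\item The first coordinates of two start points differ by less than $x$, which gives distinctness.
The coordinates of $p+h\vec v_x$ are positive, and are at most $\rho+2\ell\rho\le 3\ell\rho$ and $\ell\rho^2+4\ell\rho^2$.
\item This holds because $|x-y|<\rho<x$.
\item Apply $f_x$ to the sum. The total is $\ell$.
By part 2, a term $+\vec v_x$ contributes $1$, any other $+$ term contributes less than $1$, and each $-$ term contributes a negative amount.\qedhere
\end{enumerate}
\end{proof}

\subsection{Composing the Final Graph $G$}

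Fix integers $c,z\ge2$ and $k\ge 2z$, and let $L=cz$.

\paragraph{Inner and Outer Grids.}
The inner grid $(S_I,V_I)$ has length $L$ and scale $r\ge c$.
The outer grid $(S_O,V_O)$ has length $k$ and scale $R$.
Let $D=|S_I|$.
We use a set $X$ of $cD$ outer directions, and a bijection
\[
\phi:X\to\{r+1,\dots,r+c\}\times S_I
\]
that assigns an inner direction and an inner start point to each $x\in X$.
We choose $r,R,X$, and $\phi$ in Section~\ref{sec:spec}.

\paragraph{Canonical Paths.}
Begin with the node set $V_O\times V_I$ and no edges.
For each $u\in S_O$ and $x\in X$, with $\phi(x)=(a,w)$, add a \emph{canonical path} from $s=(u,w)$ to $t=(u+k\vec v_x,w)$.
It consists of $k$ rounds, one for each $u'=u+h\vec v_x$ with $0\le h<k$:
\[
(u',\,w)\ \xrightarrow{\ \text{segment}\ }\ (u',\,w+L\vec v_a)\ \xrightarrow{\ \text{connector}\ }\ (u'+\vec v_x,\,w).
\]
The \emph{segment} has $L$ \emph{inner edges}, each adding $\vec v_a$ to the inner coordinate.
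The \emph{connector} is a path of $z$ edges through $z-1$ new nodes.
We say that it has direction $x$, and that it is traversed \emph{forward} when it is followed along the arrow.
By Lemma~\ref{lem:base}(1), all nodes other than the new ones lie in $V_O\times V_I$.

Let $G$ be the resulting undirected graph, and let $P$ be the set of these \emph{critical pairs} $(s,t)$.
Then $|P|=cD|S_O|$, and every canonical path has length $kL+kz$.

\begin{lemma}[Properties of the Final Graph]\label{lem:final}
The graph $G$ has at most $N:=226\,kz|P|$ nodes.
Its $k|P|$ segments are pairwise edge-disjoint, so together they have $kL|P|=cN/226$ edges.
\end{lemma}
\begin{proof}
We have $|V_O||V_I|=15k|S_O|\cdot15LD=225\,kz|P|$, and the connectors add fewer than $kz|P|$ nodes.

An inner edge determines its inner direction $a$.
By Lemma~\ref{lem:base}(1), its inner coordinates then determine $w$, and hence $x=\phi^{-1}(a,w)$.
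By the same lemma, its outer coordinate $u+h\vec v_x$ determines $u$ and $h$.
So the edge lies in only one segment.
\end{proof}

\section{Analysis Framework}

We need just one property of $\phi$.

\begin{definition}[Alignment]\label{def:aligned}
The bijection $\phi$ is \emph{aligned} if, whenever $x,y\in X$ are assigned inner directions $a,b$ respectively,
\[
f_x(\vec v_y)\ \le\ f_a(\vec v_b)\ \le\ f_x(\vec v_y)+\frac1c.
\]
\end{definition}

Fix a critical pair $s=(u,w)$, $t=(u+k\vec v_x,w)$, where $\phi(x)=(a,w)$.
Let $\pi$ be any simple $s\leadsto t$ path in $G$.
The internal nodes of connectors have degree two, so $\pi$ consists of inner edges and whole connectors.

Suppose that the $i$th connector on $\pi$ has direction $y_i$, and that $\phi$ assigns to $y_i$ the inner direction $b_i$.
Let $\sigma_i=+1$ if $\pi$ traverses it forward, and $\sigma_i=-1$ if backward.
This connector shifts the outer coordinate by $\sigma_i\vec v_{y_i}$ and the inner coordinate by $-\sigma_iL\vec v_{b_i}$.
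Inner edges leave the outer coordinate unchanged.
Since $t-s=(k\vec v_x,\vec 0)$, we obtain
\begin{align}
\sum_i\sigma_i\vec v_{y_i}&=k\vec v_x,\label{eq:outer}\\
L\sum_i\sigma_i\vec v_{b_i}&=\text{the sum of the steps taken along the inner edges of }\pi.\label{eq:inner}
\end{align}

\begin{lemma}[Path Length]\label{lem:length}
If $\phi$ is aligned and $\pi$ traverses $F$ connectors forward, then $|\pi|\ge kL+zF$.
\end{lemma}
\begin{proof}
Suppose that $\pi$ has $I$ inner edges and traverses $B$ connectors backward.
Each inner step has the form $\pm\vec v_b$, so its value under $f_a$ is at most $1$, by Lemma~\ref{lem:base}(2).
Applying $f_a$ to \eqref{eq:inner} gives
\[
I\ \ge\ L\sum_i\sigma_if_a(\vec v_{b_i})\ \ge\ L\left(\sum_i\sigma_if_x(\vec v_{y_i})-\frac Bc\right)\ =\ kL-zB.
\]
The second step uses the left alignment inequality when $\sigma_i=+1$, and the right one when $\sigma_i=-1$.
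The last step uses $f_x$ applied to \eqref{eq:outer}, together with $L=cz$.
Hence $|\pi|=I+z(F+B)\ge kL+zF$.
\end{proof}

\section{Specifying the Construction}\label{sec:spec}

Set $r=4c^2$, which fixes $D=Lr^3$, and then set $R=2c^2D$.
List the inner start points as $w_1,\dots,w_D$.
Define
\[
X=\{R+2iD+j\ :\ i\in[c],\ j\in[D]\},\qquad \phi(R+2iD+j)=(r+i,\ w_j).
\]
So $X$ consists of $c$ stripes of $D$ consecutive integers, separated by gaps of the same size.
Its elements are valid outer directions, because $(2c+1)D\le R$.

\begin{lemma}\label{lem:aligned}
This bijection $\phi$ is aligned.
\end{lemma}
\begin{proof}
Let $x,y\in X$ be assigned inner directions $a,b$.
Since
\[
f_a(\vec v_b)-f_x(\vec v_y)=\left(\frac{x-y}{x}\right)^2-\left(\frac{a-b}{a}\right)^2,
\]
it is enough to show that
\[
\frac{|a-b|}{a}\ \le\ \frac{|x-y|}{x}\ \le\ \frac1c.
\]
The left inequality is trivial if $a=b$.
Otherwise, it follows from $|x-y|\ge(2|a-b|-1)D\ge|a-b|D$ and $x\le2R=rD<aD$.
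The right inequality holds because $|x-y|<2cD=R/c<x/c$.
\end{proof}

With these choices, $D=2^6c^7z$ and $R=2^7c^9z$. Therefore
\begin{equation}\label{eq:size}
|P|=cD\cdot kR^3=2^{27}c^{35}kz^4\qquad\text{and}\qquad N=226\cdot2^{27}c^{35}k^2z^5.
\end{equation}

\section{Finishing the Lower Bound}

\begin{lemma}\label{lem:error}
If $H\subseteq G$ has at most $cN/452$ edges, then $\dist_H(s,t)\ge\dist_G(s,t)+z$ for some $(s,t)\in P$.
\end{lemma}
\begin{proof}
Call a segment \emph{broken} if one of its edges is missing from $H$.
By Lemma~\ref{lem:final}, at least half of all segments are broken.
So some canonical path has at least $k/2\ge z$ broken segments.
Let its endpoints be $s=(u,w)$ and $t=(u+k\vec v_x,w)$, where $\phi(x)=(a,w)$.
Since $\dist_G(s,t)\le kL+kz$, it suffices to show that every simple $s\leadsto t$ path $\pi$ in $H$ has length at least $kL+kz+z$.

If $\pi$ traverses at least $k+1$ connectors forward, this follows from Lemmas~\ref{lem:length} and~\ref{lem:aligned}.

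Otherwise, by \eqref{eq:outer} and Lemma~\ref{lem:base}(3), $\pi$ uses exactly $k$ connectors, all forward and all of direction $x$.
Each such connector starts at inner coordinate $w+L\vec v_a$ and ends at inner coordinate $w$.
So for each $0\le h<k$, the path $\pi$ travels along inner edges from $(u+h\vec v_x,\,w)$ to $(u+h\vec v_x,\,w+L\vec v_a)$.
By Lemma~\ref{lem:base}(3) for the inner grid, this takes at least $L$ edges, and it takes exactly $L$ only if $\pi$ follows the canonical segment.
At least $z$ of these segments are broken, so $|\pi|\ge kL+kz+z$.
\end{proof}

Both theorems now follow by choosing parameters.
Given $C\ge1$, let $c=\lceil 2^7\cdot452\,C\rceil$.
Whenever $N\le n\le2^7N$, we can pad $G$ to exactly $n$ nodes with isolated nodes.\footnote{To obtain a connected graph, join the components by a tree of new edges. No simple path between the nodes of a critical pair uses these edges.}
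Since $Cn\le cN/452$, Lemma~\ref{lem:error} then applies to every subgraph with at most $Cn$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=2z$, so that $N$ is an absolute constant times $c^{35}z^7$, by \eqref{eq:size}.
Let $z$ be the largest integer for which $N\le n$.
For large $n$ we have $z\ge2$ and $n\le2^7N$.
So every spanner with at most $Cn$ edges has error at least $z=\Omega(n^{1/7}/C^5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Take $z=\beta+2$, and let $k$ be the largest integer for which $N\le n$.
For large $n$ we have $k\ge2z$ and $n\le4N$.
So every subgraph with at most $Cn$ edges has error greater than $\beta$ on some pair of $P$.
By \eqref{eq:size}, $|P|=\Theta_{\beta,C}(k)=\Theta_{\beta,C}(\sqrt n)$.

If $p=\omega(\sqrt n)$, then for every fixed $C$ we have $p\ge|P|$ once $n$ is large.
Adding arbitrary pairs to $P$ until it has size $p$ preserves the lower bound.
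\end{proof}

\end{document}
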